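\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}

\begin{document}

\title[The sharp modulus of continuity for the all-or-meager dichotomy]{The sharp modulus of continuity in the Baire category dichotomy for Lyapunov-Perron regular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Pesin, and Sarig proved that a H\"older cocycle over a transitive $C^{1+\delta}$ Anosov diffeomorphism either has a meager set of Lyapunov-Perron regular points or is completely regular, and they asked whether continuity suffices. We show that it does not, and we find the threshold. Let $\omega$ be a modulus of continuity such that $\log\omega(r)/\log r$ is monotone near $0$. Over any infinite hyperbolic basic set, the dichotomy holds for all $\omega$-continuous cocycles if and only if $\int_0 \frac{|\log \omega(r)|}{r(\log r)^2}\,dr=\infty$. The same integral gives the threshold for the Liv\v{s}ic theorem for matrix cocycles.
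\end{abstract}


\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The set $\mathcal R$ of Lyapunov-Perron (LP) regular points of a continuous linear cocycle carries every invariant probability measure, yet it tends to be meager. Bochi, Pesin, and Sarig \cite[Theorem~4.8]{BPS} showed that, for H\"older cocycles over transitive $C^{1+\delta}$ Anosov diffeomorphisms, there is only one way for $\mathcal R$ to be non-meager: the cocycle must be \emph{completely regular}, meaning that all points are LP-regular and have the same Lyapunov spectrum. They proved the same dichotomy for all continuous cocycles over minimal maps, and left open whether continuity is enough in the Anosov case.

We answer this question in the negative, and we determine how much regularity the dichotomy needs. Let $\omega$ be a modulus of continuity whose H\"older exponent at scale $r$, namely $\log\omega(r)/\log r$, is monotone for small $r$. Our main result (Theorem~\ref{t.main}) is that the dichotomy holds for all cocycles with modulus $\omega$ if and only if
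\begin{equation}\label{e.O}
\int_0^{1/2} \frac{|\log \omega(r)|}{r\,(\log r)^2}\,dr=\infty \, .
\end{equation}
The base can be any transitive $C^1$ Anosov diffeomorphism, and more generally any infinite basic set or infinite transitive subshift of finite type. The threshold lies strictly below the H\"older classes. For instance, if
\[
\omega(r)=\exp\left(-\frac{|\log r|}{(\log|\log r|)^a}\right),
\]
then the dichotomy holds for $a\le1$ and fails for $a>1$.

The negative half needs no monotonicity. Whenever the integral converges, we construct an $\omega$-continuous $\mathrm{SL}(2,\R)$-cocycle for which $\mathcal R$ contains an open dense set but is not the whole space (Theorem~\ref{t.example}). Its products along all periodic orbits equal the identity, although some ergodic measure has a positive exponent. So Kalinin's Liv\v{s}ic theorem and his periodic approximation theorem \cite{Kalinin} fail for all such moduli.

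In the H\"older case, the proof in \cite{BPS} goes through the theorem of Guysinsky \cite{Guy} and DeWitt--Gogolev \cite{DG} that constant periodic data force domination. Earlier, Tian \cite{Tian} had shown that a H\"older cocycle with non-meager $\mathcal R$ has the same spectrum for all ergodic measures. Below H\"older regularity, periodic approximation is known for cocycles with invariant holonomies \cite{BLR}, and Bochi found continuous counterexamples both to periodic approximation \cite{Isolated} and to the domination theorem \cite{Mono}. The example in \cite{Isolated} is the closest to ours. It extends a nonuniformly hyperbolic cocycle from a Sturmian subsystem so that all other ergodic measures have small exponents, without a quantitative modulus of continuity. Here the exponents have to vanish exactly, at every point outside the subsystem.

Our positive result rests on a growth estimate for cocycles that are bounded along the periodic orbits through an open set (Proposition~\ref{p.growth}). As in \cite{Kalinin}, we compare an orbit segment with a periodic orbit that shadows it. Without H\"older continuity, one such comparison improves the bound on the growth rate only slightly. We repeat it along a sequence of scales, and \eqref{e.O} guarantees that the improvements add up.

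In Section~\ref{s.further} we deduce from the same estimate that \eqref{e.O} is also the threshold for the Liv\v{s}ic theorem for matrix cocycles. For real-valued functions the threshold is the much weaker Dini condition, by Jenkinson and Zhao \cite{JZ}; see also \cite{JZZ}. We end with a continuous cocycle over the full shift that has exactly one irregular orbit, which settles another question from \cite{BPS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Cocycles and regular points}

Let $f$ be a homeomorphism of a compact metric space $X$. We identify a cocycle with its generator, a continuous map $A\colon X\to\mathrm{GL}(d,\R)$. The products $A(x,n)$, $n\in\Z$, are determined by $A(x,1)=A(x)$ and $A(x,n+k)=A(f^kx,n)A(x,k)$. Norms are Euclidean.

A point $x$ is \emph{LP-regular} if there are a splitting $\R^d=\bigoplus_i E_i$ and numbers $\chi_1>\chi_2>\cdots$ with two properties. First, $\frac1n\log\|A(x,n)v\|\to\chi_i$ as $n\to\pm\infty$, uniformly over unit vectors $v\in E_i$. Second, the angles between the images under $A(x,n)$ of complementary sums of the $E_i$ do not decay exponentially: their logarithms are $o(|n|)$.

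We list the exponents with multiplicity as $\tilde\chi_1(x)\ge\dots\ge\tilde\chi_d(x)$ and put $\Sigma_k(x)=\tilde\chi_1(x)+\dots+\tilde\chi_k(x)$, with $\Sigma_0=0$. The same notation is used for ergodic measures. A regular point is also regular for the exterior power $A^{\wedge k}$, whose exponents are the sums of $k$ entries of the list. In particular, $\frac1n\log\|A^{\wedge k}(x,n)\|\to\Sigma_k(x)$ as $n\to+\infty$.

The singular values of a matrix $M$ are denoted $\sigma_1(M)\ge\dots\ge\sigma_d(M)$, so that $\|M^{\wedge k}\|=\sigma_1(M)\cdots\sigma_k(M)$.

\subsection{Known results}

An invariant splitting $\bigoplus_i E_i(x)$ into subbundles of constant dimensions is \emph{dominated} if, for some $n_0>0$, we have $\|A(x,n_0)v\|>2\|A(x,n_0)w\|$ for all $x$, all $i$, and all unit vectors $v\in E_i(x)$, $w\in E_{i+1}(x)$. Such a splitting is continuous, and any two of them have a common dominated refinement \cite[Appendix~B]{BDV}.

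The following four facts hold for all continuous cocycles.

\begin{proposition}[{\cite[Theorem~A]{BG}}]\label{p.BG}
Let $0<k<d$. If there are $c,\eps>0$ such that $\sigma_k(A(x,n))\ge ce^{\eps n}\sigma_{k+1}(A(x,n))$ for all $x$ and all $n\ge0$, then there is a dominated splitting $E_1\oplus E_2$ with $\dim E_1=k$.
\end{proposition}

\begin{proposition}[\cite{Sch,SS}]\label{p.semi}
The limit of $\frac1n\log\max_x\|A(x,n)\|$ as $n\to+\infty$ equals $\tilde\chi_1(\mu)$ for some ergodic measure $\mu$.
\end{proposition}

\begin{proposition}[{\cite[Proposition~3.2]{BPS}}]\label{p.one}
Let $E$ be a continuous invariant subbundle on which all exponents of all ergodic measures equal $\chi$. Then $\frac1n\log\|A(x,n)v\|\to\chi$ as $n\to\pm\infty$, uniformly in $x$ and in unit vectors $v\in E(x)$.
\end{proposition}

\begin{proposition}[{\cite[Lemma~4.4]{BPS}}]\label{p.stable}
If $x$ lies in the stable set of the orbit of a periodic point $p$, then $\frac1n\log\|A(x,n)\|\to\tilde\chi_1(p)$ as $n\to+\infty$.
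\end{proposition}

\subsection{Hyperbolic dynamics}

We call $f$ \emph{hyperbolic} if $X$ is infinite and $f$ is either a transitive two-sided subshift of finite type with its usual metric, or the restriction of a $C^1$ diffeomorphism to a transitive locally maximal hyperbolic set, with the Riemannian distance. We use the following standard properties (see \cite[Chapters~6 and~18]{KH}).

\begin{itemize}
\item[(H1)] The maps $f^{\pm1}$ are Lipschitz. The periodic points form a countable dense set, and each periodic orbit has a dense stable set.

\item[(H2)] There are $C_*\ge1$ and $\lambda\in(0,1]$ with the following property. For every nonempty open set $U$ there is $N_U$ such that, given $x\in X$ and $n\ge1$, one can find $y\in X$ and integers $n\le t\le P\le n+N_U$ with $f^Py=y$, $f^ty\in U$, and
\[
d(f^jy,f^jx)\le C_*e^{-\lambda\min\{j,n-j\}}\qquad(0\le j\le n).
\]

\item[(H3)] There are $N\ge1$ and a compact set $\Lambda=f^N\Lambda$ such that $\Lambda,f\Lambda,\dots,f^{N-1}\Lambda$ are disjoint and $f^N|\Lambda$ is conjugate to the shift on $\{0,1\}^\Z$.
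\end{itemize}

For (H2), use transitivity to join $f^nx$ to $x$ by a pseudo-orbit of bounded length through a fixed point of the set $U$, and shadow the resulting periodic pseudo-orbit. For (H3), recall that $f$ contains an infinite transitive subshift of finite type. If $a$ and $b$ are distinct first-return loops at a vertex of its graph, take the free concatenations of the words $aababb$ and $aabbab$.

\subsection{Moduli of continuity}

A \emph{modulus} is a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. A cocycle is \emph{$\omega$-continuous} if $\|A(x)-A(y)\|\le C\omega(d(x,y))$ for some $C$ and all $x\ne y$. This property passes to inverses and exterior powers. Put
\[
\ell(t)\coloneqq-\log\omega(e^{-t}) \, .
\]
Then $\ell$ is nondecreasing and unbounded, and \eqref{e.O} reads
\[
\int_1^\infty\frac{\ell(t)}{t^2}\,dt=\infty \, .
\]
We call $\omega$ \emph{tame} if $\ell(t)/t$ is monotone for large $t$. The moduli $r^\alpha$, $\exp(-|\log r|^a)$, $|\log r|^{-a}$, and those displayed in the introduction are all tame.

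%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dichotomy below H\"older regularity}\label{s.positive}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The threshold}

\begin{theorem}\label{t.main}
Let $f\colon X\to X$ be hyperbolic and let $\omega$ be a tame modulus. The following are equivalent:
\begin{enumerate}
\item\label{i.1} $\omega$ satisfies \eqref{e.O};
\item\label{i.2} for every $\omega$-continuous cocycle over $f$, of any dimension, either $\mathcal R$ is meager, or $\mathcal R=X$ and the cocycle is completely regular;
\item\label{i.3} for every $\omega$-continuous $\mathrm{SL}(2,\R)$-cocycle over $f$, either $\mathcal R$ is meager or $\mathcal R=X$.
\end{enumerate}
\end{theorem}

The implication \eqref{i.2}$\Rightarrow$\eqref{i.3} is trivial, and \eqref{i.3}$\Rightarrow$\eqref{i.1} follows from Theorem~\ref{t.example} below. In this section we prove \eqref{i.1}$\Rightarrow$\eqref{i.2}.

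So fix a hyperbolic $f$ and a tame $\omega$ satisfying \eqref{e.O}. If $\ell(t)/t$ is eventually nondecreasing, then $\omega(r)\le r^\alpha$ near $0$ for some $\alpha>0$, and we replace $\omega$ by $r^\alpha$. Thus we may assume that $\ell(t)/t$ is eventually nonincreasing. Let $u\coloneqq\frac\lambda4\ell$, with $\lambda$ as in (H2). For large $t$, the function $u$ is positive and nondecreasing, and $u(t)/t$ is nonincreasing. Moreover, $\int^\infty u(t)t^{-2}\,dt=\infty$.

\subsection{Closing orbit segments}

Let $B$ be an $\omega$-continuous cocycle. Choose $c>0$ with $\|B(x)^{\pm1}\|\le e^c$ for all $x$, and consider the subadditive sequence
\[
a_n\coloneqq\log\max_{x\in X}\|B(x,n)\|\qquad(n\ge0).
\]
For large $i$ we have $\ell(\lambda i-\log C_*)\ge\ell(\lambda i/2)\ge\frac\lambda2\ell(i)=2u(i)$. Hence there is $m_B\ge1$, beyond which the above properties of $u$ hold, such that
\begin{equation}\label{e.u}
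i\ge m_B \ \text{ and } \ d(x,y)\le C_*e^{-\lambda i}\quad\Longrightarrow\quad\|B(x)-B(y)\|\le e^{-u(i)}.
\end{equation}

Fix a nonempty open set $U$. Given $x\in X$, $L\ge1$, and $m\ge m_B$, apply (H2) to the point $f^{-m}x$ with $n=L+2m$, obtaining $y$, $t$, $P$. We call $z\coloneqq f^my$ a \emph{closing of $(x,L)$ with margin $m$}. It satisfies $f^Pz=z$ and $2m\le P-L\le2m+N_U$. In the identity
\[
B(z,L)-B(x,L)=\sum_{k=0}^{L-1}B(f^{k+1}z,L-1-k)\,\big(B(f^kz)-B(f^kx)\big)\,B(x,k) \, ,
\]
apply \eqref{e.u} to the $k$th term with $i=m+j$, where $j=\min\{k,L-1-k\}$. This gives
\begin{equation}\label{e.telescope}
\|B(z,L)-B(x,L)\|\le2\sum_{0\le j<L/2}\exp\big(a_j+a_{L-1-j}-u(m+j)\big).
\end{equation}

We say that $B$ is \emph{periodically bounded on $U$} if there is $C_0$ such that $\|B(p,P)\|\le C_0$ whenever $p\in U$, $P\ge1$, and $f^Pp=p$.

\begin{lemma}\label{l.record}
Let $s\ge0$, $m\ge m_B$, and $L\ge1$. Suppose that $a_j-sj\le a_L-sL$ for $0\le j\le L$, and that
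\begin{equation}\label{e.sum}
\sum_{0\le j<L/2}\exp\big(a_j-sj-u(m+j)\big)\le\tfrac14 \, .
\end{equation}
Then there are $x\in X$ and a closing $z$ of $(x,L)$ with margin $m$ such that $\|B(z,L)\|\ge\frac12e^{a_L}$. If $B$ is periodically bounded on $U$, it follows that $a_L\le Km$, where $K>0$ does not depend on $s$, $m$, or $L$.
\end{lemma}

\begin{proof}
Choose $x$ with $\|B(x,L)\|=e^{a_L}$ and let $z$ be a closing. Since $a_{L-1-j}\le a_L-sj$, the right side of \eqref{e.telescope} is at most $\frac12e^{a_L}$. This proves the first claim.

The point $p=f^ty\in U$ equals $f^{-i}z$, where $i=m+P-t$ lies in $[0,P-L]$. Therefore
\[
B(p,P)=B(f^Lz,P-L-i)\,B(z,L)\,B(p,i) \, .
\]
It follows that $\|B(z,L)\|\le C_0e^{c(P-L)}\le C_0e^{c(2m+N_U)}$, which gives the second claim.
\end{proof}

\subsection{Growth of products}

The next result is the only place where the divergence of the integral is used.

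\begin{proposition}\label{p.growth}
Suppose that $B$ is $\omega$-continuous and periodically bounded on a nonempty open set. Then for every $\eps>0$ there are arbitrarily large integers $m$ such that
\[
u(m)\ge\sqrt m\qquad\text{and}\qquad a_j\le\eps u(m)\quad\text{for }0\le j\le4m \, .
\]
\end{proposition}

\begin{proof}
We may assume that $\eps\le\frac14$, and it suffices to obtain the bound $5\eps u(m)$. Call an integer $m$ \emph{good} if $u(m)\ge\sqrt m$. There are arbitrarily large good integers, since $\int^\infty u(t)t^{-2}\,dt$ diverges. For $m\ge m_B$, let
\[
\beta(m)\coloneqq\sup_{j\ge1}\frac{a_j-\eps u(m)}{j} \, .
\]
This is a nonincreasing function of $m$, it is at most $c$, and $a_j\le\beta(m)j+\eps u(m)$ for all $j\ge0$. If $\beta(m)\le\eps u(m)/m$, then $a_j\le5\eps u(m)$ for $j\le4m$. So let us assume, for a contradiction, that
\begin{equation}\label{e.contra}
\beta(m)>\eps\,\frac{u(m)}{m}\quad\text{for all large good }m.
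\end{equation}
By monotonicity, $\beta(m)>0$ for all $m\ge m_B$. Let $Q\coloneqq\max\{8K,64c\}$, with $K$ as in Lemma~\ref{l.record}.

\smallskip
\noindent\emph{Claim.} Let $m$ be large and good, and let $n=\lceil Qm/\beta(m)\rceil$. If $\frac{u(n)}n>\frac12\frac{u(m)}m$, then
\begin{equation}\label{e.drop}
\beta(n)\le\beta(m)-\frac{\eps}{16}\,\frac{u(n)}n \, .
\end{equation}

To prove the claim, note that $n\ge64m$, and that $n\le m^2$ for large $m$ by \eqref{e.contra}. Put
\[
\delta\coloneqq\frac{\eps u(n)}{8n} \, ,\qquad s\coloneqq\beta(m)-\delta \, .
\]
By \eqref{e.contra} we have $\delta<\beta(m)/8$, so $s\ge\beta(m)/2$.

Let $0\le j\le n$ and $t=\min\{n,m+j\}$. Since $u(n)/n\le u(t)/t$, we have $\delta j\le\delta t\le\frac\eps8u(t)\le\frac\eps8u(m+j)$. Hence
\[
a_j-sj\le\eps u(m)+\delta j\le\tfrac12u(m+j) \, .
\]
So for every $L\le n$ the sum in \eqref{e.sum} is at most $m^2e^{-\sqrt m/2}$, which is less than $\frac14$ for large $m$.

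Let $D\ge0$ be the maximum of $a_j-sj$ over $0\le j\le n$, and let it be attained at $j=L$. Then $sL\le a_L\le Km$, by Lemma~\ref{l.record} if $L\ge1$ and trivially if $L=0$. Thus $L\le2Km/\beta(m)\le n/4$.

The hypothesis of the claim gives $u(n)>32u(m)$, so $\eps u(m)\le\delta n/4$. Therefore
\[
D\le\eps u(m)+\delta L\le\tfrac12\delta n\le\eps u(n) \, .
\]
Now write any $j\ge0$ as $qn+i$ with $0\le i<n$. By subadditivity,
\[
a_j\le q(sn+D)+si+D\le\big(s+\tfrac\delta2\big)j+\eps u(n) \, .
\]
Hence $\beta(n)\le s+\frac\delta2=\beta(m)-\frac\delta2$, which is \eqref{e.drop}.

\smallskip

Starting from a large integer $m_0$, define
\[
m_{k+1}\coloneqq
\begin{cases}
\lceil Qm_k/\beta(m_k)\rceil&\text{if $m_k$ is good,}\\
2m_k&\text{otherwise.}
\end{cases}
\]
Write $\beta_k=\beta(m_k)$ and $v_k=u(m_k)/m_k$. Both sequences are positive and nonincreasing. We have
\[
I_k\coloneqq\int_{m_k}^{m_{k+1}}\frac{u(t)}{t^2}\,dt\le v_k\log\frac{m_{k+1}}{m_k} \, ,
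\]
and $m_{k+1}/m_k\le2Q/\beta_k$ when $m_k$ is good. Split the indices $k$ into three classes.

\begin{itemize}
\item If $m_k$ is not good, then $I_k\le m_k^{-1/2}\le2^{-k/2}$.

\item If $m_k$ is good and $v_{k+1}\le v_k/2$, then $I_k\le v_k\log\frac{2Q}{\eps v_k}$ by \eqref{e.contra}. Along this class the numbers $v_k$ decrease at least geometrically.

\item If $m_k$ is good and $v_{k+1}>v_k/2$, then $\beta_k-\beta_{k+1}\ge\eps v_k/32$ by the claim. Hence
\[
I_k\le\frac{32}\eps\int_{\beta_{k+1}}^{\beta_k}\log\frac{2Q}{s}\,ds \, .
\]
The intervals $(\beta_{k+1},\beta_k)$ are disjoint subsets of $(0,c]$, on which $\log(2Q/s)$ is positive and integrable.
\end{itemize}
So $\sum I_k$ converges over each class. This contradicts the divergence of $\int^\infty u(t)t^{-2}\,dt$.
\end{proof}

\subsection{From non-meager sets to uniform estimates}

We use Proposition~\ref{p.growth} twice, first for an upper bound and then for a lower bound.

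\begin{lemma}\label{l.upper}
Let $B$ be $\omega$-continuous. If $\limsup_{n\to+\infty}\frac1n\log\|B(x,n)\|\le\chi$ for all $x$ in a non-meager set, then $\lim a_n/n\le\chi$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. The closed sets
\[
\big\{x:\|B(x,n)\|\le Ce^{(\chi+\eta)n}\text{ for all }n\ge0\big\},\qquad C=1,2,\dots,
\]
cover a non-meager set, so one of them has nonempty interior. The cocycle $e^{-\chi-\eta}B$ is periodically bounded on that interior. Since $u(m)/m$ is bounded and $\eps$ is arbitrary, Proposition~\ref{p.growth} gives $\lim a_n/n\le\chi+\eta$.
\end{proof}

\begin{lemma}\label{l.lower}
Let $B$ be $\omega$-continuous, of dimension at least $2$, and let $\gamma>0$. Assume that:
\begin{enumerate}
\item all periodic points, and all points of some non-meager set, are LP-regular with $\tilde\chi_1=0$ and $\tilde\chi_2\le-\gamma$;
\item $\lim_{n\to+\infty}\frac1n\log\max_x\|B^{\wedge2}(x,n)\|\le-\gamma$.
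\end{enumerate}
Then $\liminf_{n\to+\infty}\frac1n\log\min_x\|B(x,n)\|\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $B$ is periodically bounded on an open set.}
Let $F_C$ be the set of points $x$ for which there are a unit vector $w$ and a hyperplane $H$ such that $\measuredangle(w,H)\ge1/C$ and
\[
\|B(x,n)|H\|\le Ce^{-\gamma n/2},\qquad\|B(x,-n)w\|\le Ce^{\gamma n/2}\qquad(n\ge0).
\]
By compactness of the space of pairs $(w,H)$, each $F_C$ is closed. The sets $F_1,F_2,\dots$ cover the non-meager set in the first hypothesis, so some $F_C$ has nonempty interior $U$.

Let $p\in U$ satisfy $f^Pp=p$, and put $M=B(p,P)$. This matrix has a simple eigenvalue $\pm1$, and a complementary invariant hyperplane $H'$ on which its spectral radius is at most $e^{-\gamma P}$. Vectors in $H$ tend to $0$ under the powers of $M$, so $H=H'$. A vector with a nonzero component in $H'$ grows under the powers of $M^{-1}$ with exponent at least $\gamma P$, so $Mw=\pm w$. It follows that $\|M\|\le(1+C)/\sin(1/C)$.

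\smallskip
\noindent\emph{Step 2: a lower bound at one scale.}
Fix a small $\eps\in(0,\frac14]$, and let $m$ be a large integer given by Proposition~\ref{p.growth}. Let $x\in X$ and $1\le L\le m$, and let $z$ be a closing of $(x,L)$ with margin $m$. The matrix $B(z,P)$ has spectral radius $1$, and $P-L\le4m$. Hence
\[
1\le\|B(z,P)\|\le e^{\eps u(m)}\|B(z,L)\| \, .
\]
On the other hand, \eqref{e.telescope} and $u(m)\ge\sqrt m$ give, for large $m$,
\[
\|B(z,L)-B(x,L)\|\le2m\,e^{(2\eps-1)u(m)}\le\tfrac12e^{-\eps u(m)}.
\]
So, with $\kappa\coloneqq\eps u(m)+1$,
\begin{equation}\label{e.kappa}
e^{-\kappa}\le\|B(x,L)\|\le e^\kappa\qquad(x\in X,\ 1\le L\le m).
\end{equation}

\smallskip
\noindent\emph{Step 3: passing to larger scales.}
This step is a simple case of the avalanche principle of Goldstein and Schlag \cite{GS}. Any three matrices satisfy
\begin{equation}\label{e.AP}
\|M_3M_2\|\,\|M_2M_1\|\le\|M_2\|\,\|M_3M_2M_1\|+4\|M_3\|\,\|M_2^{\wedge2}\|\,\|M_1\| \, .
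\end{equation}
Indeed, write $M_2=R+E$, where $R$ has rank one, $\|R\|=\sigma_1(M_2)$, and $\|E\|=\sigma_2(M_2)$. Then $\|M_3R\|\,\|RM_1\|=\|R\|\,\|M_3RM_1\|$, and replacing $R$ by $M_2$ produces four error terms, each at most $\|M_3\|\,\sigma_1(M_2)\sigma_2(M_2)\,\|M_1\|$.

Let $n=\lfloor m/2\rfloor$ and $\eta=\max_x\|B^{\wedge2}(x,n)\|$. By the second hypothesis, $\eta\le e^{-\gamma m/4}$ for large $m$. Since $u(m)/m$ is bounded, we have $\eta\le e^{-4\kappa}/16$ if $\eps$ is small and $m$ is large.

Fix $x$ and put $\rho_k=\|B(x,kn)\|/\|B(x,(k-1)n)\|$ for $k\ge1$. Apply \eqref{e.AP} to
\[
M_1=B(x,(k-1)n),\qquad M_2=B(f^{(k-1)n}x,n),\qquad M_3=B(f^{kn}x,n).
\]
Using \eqref{e.kappa}, we obtain $\rho_{k+1}\ge e^{-2\kappa}-4\eta/\rho_k$. Since $\rho_1\ge e^{-\kappa}$, induction gives $\rho_k\ge\frac12e^{-2\kappa}$ for all $k$. Hence the lower limit in the statement is at least $-(2\kappa+\log2)/n$. This number tends to $0$ if we let $m\to\infty$ and then $\eps\to0$.
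\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of \eqref{i.1}$\Rightarrow$\eqref{i.2} in Theorem~\ref{t.main}]
Let $A$ be $\omega$-continuous, and suppose that $\mathcal R$ is not meager.

We begin with a Baire argument as in \cite[Section~4]{BPS}. For each periodic point $p$, the set
\[
G_p\coloneqq\Big\{x:\liminf_{n\to+\infty}\,\max_{1\le k\le d}\Big|\tfrac1n\log\|A^{\wedge k}(x,n)\|-\Sigma_k(p)\Big|=0\Big\}
\]
is a $G_\delta$. It is dense, by (H1) and Proposition~\ref{p.stable} applied to the exterior powers. So $\mathcal R_0\coloneqq\mathcal R\cap\bigcap_pG_p$ is not meager. Each point of $\mathcal R_0$ has the same spectrum as each periodic point. Denote this common spectrum by $\tilde\chi_1\ge\dots\ge\tilde\chi_d$, and its partial sums by $\Sigma_k$.

By Lemma~\ref{l.upper},
\begin{equation}\label{e.upper}
\lim_{n\to+\infty}\frac1n\log\max_x\|A^{\wedge k}(x,n)\|\le\Sigma_k\qquad(0\le k\le d).
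\end{equation}
Applying the same lemma to $(\det A)^{-1}$, we see that $\frac1n\log|\det A(x,n)|\to\Sigma_d$ uniformly.

Call $k\in\{1,\dots,d-1\}$ a \emph{gap} if $\gamma\coloneqq\tilde\chi_k-\tilde\chi_{k+1}>0$. For such $k$, the cocycle $B=e^{-\Sigma_k}A^{\wedge k}$ satisfies the first hypothesis of Lemma~\ref{l.lower}. It also satisfies the second, by \eqref{e.upper} and the identity
\[
\|(M^{\wedge k})^{\wedge2}\|=\|M^{\wedge(k-1)}\|\,\|M^{\wedge(k+1)}\| \, .
\]
Therefore $\frac1n\log\|A^{\wedge k}(x,n)\|\to\Sigma_k$ uniformly, and for all large $n$ and all $x$,
\[
\frac{\sigma_k(A(x,n))}{\sigma_{k+1}(A(x,n))}=\frac{\|B(x,n)\|^2}{\|B^{\wedge2}(x,n)\|}\ge e^{\gamma n/2}.
\]
By Proposition~\ref{p.BG}, every gap is the index of a dominated splitting. Taking the common refinement, we obtain a dominated splitting $\bigoplus_iE_i$ whose dimensions are the multiplicities of the distinct values $\chi_1>\chi_2>\cdots$ in the common spectrum. (If there is no gap, the splitting is trivial.)

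Let $\mu$ be ergodic. We have shown that $\Sigma_k(\mu)\le\Sigma_k$ for all $k$, with equality when $k$ is $0$, $d$, or a gap. Let $k<k'$ be consecutive indices of this kind, and let $\chi_i$ be the common value of $\tilde\chi_{k+1},\dots,\tilde\chi_{k'}$. The numbers $\tilde\chi_{k+1}(\mu)\ge\dots\ge\tilde\chi_{k'}(\mu)$ have average $\chi_i$, and the largest of them is $\Sigma_{k+1}(\mu)-\Sigma_k(\mu)\le\chi_i$. So they all equal $\chi_i$. By domination, they are the exponents of $\mu$ on $E_i$.

Proposition~\ref{p.one} now applies to each $E_i$. The splitting is continuous, so its angles are bounded below. Thus every point is LP-regular and has the common spectrum.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cocycles with a residual set of regular points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Failure of the dichotomy}

\begin{theorem}\label{t.example}
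Let $f\colon X\to X$ be hyperbolic, and let $\omega$ be any modulus for which \eqref{e.O} fails. There exist an $\omega$-continuous cocycle $A\colon X\to\mathrm{SL}(2,\R)$ and a nowhere dense compact invariant set $Y$ such that:
\begin{enumerate}
\item\label{i.a} every point of $X\setminus Y$ is LP-regular, with zero exponents;
\item\label{i.b} $A(p,P)=\Id$ whenever $f^Pp=p$;
\item\label{i.c} some point of $Y$ is not LP-regular, and some ergodic measure on $Y$ has a positive exponent.
\end{enumerate}
\end{theorem}

The construction is based on the recursion $W_k=W_{k-1}^{-1}G_kW_{k-1}$, which has the shape of the one that generates the paperfolding sequence. If $G_k$ is a rotation by a small angle $\theta_k$, then $\|W_k\|\ge\frac12\theta_k\|W_{k-1}\|^2$. So the products grow exponentially in their length, provided that $\sum2^{-k}\log(1/\theta_k)$ is small compared with $\log\|W_0\|$. However, a perturbation of size $\theta_k$ replaces $G_k$ by $\Id$ and cancels the whole product. We make such perturbations along all orbits outside $Y$. The cocycle is a uniform limit of coboundaries, in the manner of the Anosov--Katok method \cite{AK}.

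\subsection{Towers and scales}

Let $N$ and $\Lambda$ be as in (H3), and put $L_k\coloneqq2^kN$. Let $b\ge1$ be such that $e^b$ is a Lipschitz constant for $f$ and $f^{-1}$.

\begin{lemma}\label{l.towers}
There are a constant $C_1>0$, a nowhere dense compact invariant set $Y$ without periodic points, and nonempty compact sets $Y\supset Y_0\supset Y_1\supset\cdots$ such that $f^{4L_k}Y_k=Y_k$ and
\begin{equation}\label{e.sep}
d(f^jx,y)\ge e^{-C_1L_k}\qquad(x,y\in Y_k,\ 0<j<4L_k).
\end{equation}
\end{lemma}

\begin{proof}
Identify $f^N|\Lambda$ with the shift. Let $\nu$ be the $2$-adic valuation, and choose $z\in\Lambda$ with $z_n\equiv\nu(n)\pmod 2$ for $n\ge1$; this is the period-doubling sequence. Let $Y_k$ be the set of accumulation points of $f^{4L_kq}z$ as $q\to+\infty$. These sets are nested, $f^{4L_k}Y_k=Y_k$, and the set $Y\coloneqq\bigcup_{0\le j<4L_k}f^jY_k$ does not depend on $k$.

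If $N\nmid j$, then $f^jx$ lies in one of $f\Lambda,\dots,f^{N-1}\Lambda$. These sets are at a positive distance from $\Lambda$, so \eqref{e.sep} holds for large $C_1$.

Suppose that $N\mid j$. If $q,q'\ge1$ and $i\coloneqq\nu(q'-q)\le k+1$, then there is $0\le n<2^{i+2}$ with $\nu(q+n)=i+1$. For this $n$ we have $\nu(q'+n)=i$, so $z_{q+n}\ne z_{q'+n}$. Passing to the limit, we find that the sequences $f^jx$ and $y$ differ at some coordinate in $[0,2^{k+3})$. Points of $\Lambda$ with different zeroth symbols are at distance at least some $\delta>0$. Hence $d(f^jx,y)\ge\delta e^{-8bL_k}$, and \eqref{e.sep} follows.

By \eqref{e.sep}, the set $Y$ has no periodic points. It is closed, so it is nowhere dense by (H1).
\end{proof}

Since \eqref{e.O} fails, the numbers $w_i\coloneqq2^{-i}\ell(2^i)$ are summable, and $\ell(t)=o(t)$. Choose a nondecreasing sequence of integers $g_k\to\infty$, with $g_0$ large, such that $\sum_k2^{g_k}w_{k+g_k}<\infty$. For instance, allow $g_k$ to reach a value $g>g_0$ only when $\sum_{i\ge k}w_i\le4^{-g}$. The numbers $m_k\coloneqq2^{k+g_k-2}$ then satisfy $\ell(4m_k)\ge0$ and
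\begin{equation}\label{e.scales}
\begin{gathered}
m_{k+1}\ge2m_k \, ,\qquad m_k\ge(C_1+4b+2)L_k \, ,\\
\frac{m_k}{L_k}\to\infty \, ,\qquad\sum_{k}2^{-k}\ell(4m_k)<\infty \, .
\end{gathered}
\end{equation}

\subsection{Blocks}

Define cutoff functions
\[
t_k(x)\coloneqq\max\big\{0,\min\{1,\,2-e^{m_k}d(x,Y_k)\}\big\}.
\]
A \emph{$k$-block} of a point $x$ is an interval of integers $[n,n+4L_k)$ such that $t_k(f^nx)>0$. Its \emph{weight} is $t_k(f^nx)$, and its \emph{sites} are the times $n+L_k$ and $n+3L_k$.

\begin{lemma}\label{l.blocks}
For every $x\in X$:
\begin{enumerate}
\item distinct $k$-blocks are disjoint;
\item the two halves of a $(k+1)$-block are $k$-blocks of weight $1$;
\item any two blocks are nested or disjoint, and no time is a site of two blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t_k(y)>0$ and $t_k(f^jy)>0$, with $0<j<4L_k$. Then there are $y',y''\in Y_k$ with
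\[
d(f^jy',y'')\le4e^{4bL_k-m_k}<e^{-C_1L_k},
\]
contrary to \eqref{e.sep}. This proves the first statement.

If $t_{k+1}(y)>0$, then both $y$ and $f^{4L_k}y$ are within distance $2e^{4bL_k-m_{k+1}}\le e^{-m_k}$ of $Y_k$. This proves the second.

It follows that for $i<k$, a $k$-block is tiled by $i$-blocks of weight $1$, and meets no other $i$-block. Measured from the start of the $k$-block, the sites of these tiles are odd multiples of $L_i$, while the sites of the $k$-block are even multiples of $L_i$. This proves the third statement.
\end{proof}

\subsection{The cocycle}

For $k\ge1$, let $\theta_k\coloneqq\omega(e^{-4m_k})=e^{-\ell(4m_k)}\in(0,1]$. By \eqref{e.scales}, the number
\[
h\coloneqq1+\sum_{k\ge1}2^{-k}\log(2/\theta_k)
\]
is finite. Put
\[
J\coloneqq\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
H_0\coloneqq\begin{pmatrix}h&0\\0&-h\end{pmatrix},\qquad
H_k\coloneqq\theta_kJ\quad(k\ge1),
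\]
and define
\[
A\coloneqq\exp\sum_{k\ge0}\psi_kH_k \, ,\qquad\text{where}\quad\psi_k\coloneqq t_k\circ f^{-L_k}-t_k\circ f^{-3L_k}.
\]
By Lemma~\ref{l.blocks}, at most one term of the sum is nonzero at any point. Along an orbit, the cocycle takes the values $\exp(tH_k)$ and $\exp(-tH_k)$ at the first and second sites of a $k$-block of weight $t$, and it is the identity at all other times.

\begin{proof}[Proof of Theorem~\ref{t.example}]
\emph{Modulus of continuity.}
We have $|\psi_k|\le1$, and $\psi_k$ has Lipschitz constant at most $2e^{3bL_k+m_k}\le e^{2m_k}$. So the values of $\sum\psi_kH_k$ at two points at distance $r$ differ in norm by at most
\[
2\sup_{k\ge0}\|H_k\|\min\{2,e^{2m_k}r\} \, .
\]
The term $k=0$ is $O(r)$. For $k\ge1$, the term is at most $2\theta_k\le2\omega(r)$ if $r\ge e^{-4m_k}$, and at most $\sqrt r$ otherwise. Since $\ell(t)=o(t)$, we have $\sqrt r=O(\omega(r))$ for bounded $r$. The exponential map is Lipschitz on bounded sets, so $A$ is $\omega$-continuous.

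\smallskip
\noindent\emph{Products over blocks.}
Let $W_{-1}\coloneqq\Id$, and for $k\ge0$ let
\[
W_k(t)\coloneqq W_{k-1}^{-1}\exp(tH_k)W_{k-1} \, ,\qquad W_k\coloneqq W_k(1) \, .
\]
Consider a $k$-block of weight $t$, and retain only the matrices at the sites of this block and of the blocks it contains. We claim that their product over the first half of the block is $W_k(t)$, and over the second half is $W_k(-t)=W_k(t)^{-1}$.

This is clear for $k=0$. For $k\ge1$, each half is a $(k-1)$-block of weight $1$. By induction it contributes $W_{k-1}$ followed by $W_{k-1}^{-1}$, and the factor $\exp(\pm tH_k)$ is inserted between the two. This proves the claim.

In particular, the product of the cocycle over a block that is contained in no larger block equals $\Id$.

\smallskip
\noindent\emph{Points outside $Y$.}
Let $x\notin Y$. If a time $n$ lies in a $k$-block of $x$, then
\[
d(x,Y)\le2e^{b(|n|+4L_k)-m_k}.
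\]
Since $m_k/L_k\to\infty$, a time $n$ that lies in some block lies in a maximal one, and the length of this maximal block is $o(|n|)$ as $n\to\pm\infty$.

If the time $0$ lies in a maximal block starting at $n_0\le0$, let $C(x)\coloneqq A(f^{n_0}x,-n_0)$. Otherwise let $C(x)\coloneqq\Id$. Since the product over each maximal block is $\Id$, we have
\[
A(x,n)=C(f^nx)C(x)^{-1},\qquad\log\|C(f^nx)^{\pm1}\|=o(|n|) \, .
\]
This proves \eqref{i.a}. It also proves \eqref{i.b}, because $Y$ has no periodic points.

\smallskip
\noindent\emph{Points of $Y$.}
For $W\in\mathrm{SL}(2,\R)$ we have $W^{-1}JW=JW^{\mathsf T}W$. Hence, for $k\ge1$,
\[
W_k=\cos\theta_k\,\Id+\sin\theta_k\,JW_{k-1}^{\mathsf T}W_{k-1} \, .
\]
Apply this to a unit top eigenvector $v$ of $W_{k-1}^{\mathsf T}W_{k-1}$. Since $Jv\perp v$, we obtain
\[
\|W_k\|\ge\sin\theta_k\,\|W_{k-1}\|^2\ge\tfrac12\theta_k\|W_{k-1}\|^2.
\]
As $\|W_0\|=e^h$, the choice of $h$ gives $\log\|W_k\|\ge2^k$ for all $k$.

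Let $x\in\bigcap_kY_k$. Its $k$-blocks are exactly the intervals $[4qL_k,4(q+1)L_k)$, $q\in\Z$, and all have weight $1$. Thus $A(f^{qL_k}x)$ equals $\exp H_k$ for $q\equiv1\pmod4$ and $\exp(-H_k)$ for $q\equiv3\pmod4$, and the cocycle is the identity at all remaining times. It follows that $A(x,2L_k)=W_k$, so
\begin{equation}\label{e.positive}
\limsup_{n\to+\infty}\frac1n\log\|A(x,n)\|\ge\frac1{2N} \, .
\end{equation}
By Proposition~\ref{p.semi} applied to $f|Y$, some ergodic measure on $Y$ has a positive exponent.

The same description shows that $A(x)=\Id$ and $A(f^{-n}x)=A(f^nx)^{-1}$. Therefore $A(x,-n)=A(x,n+1)$ for all $n\ge0$. If $x$ were LP-regular, then letting $n\to+\infty$ and $n\to-\infty$ on each Oseledets space would give $\chi_i=-\chi_i$. All exponents at $x$ would then vanish, contrary to \eqref{e.positive}. This proves \eqref{i.c}.
\end{proof}

This also completes the proof of Theorem~\ref{t.main}.

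\begin{remark}
Tameness is used only in Section~\ref{s.positive}. So the dichotomy fails for every modulus with a convergent integral, and it holds for every modulus that is bounded by a tame one satisfying \eqref{e.O}. Our results do not cover the remaining moduli, for which $\ell(t)/t$ oscillates.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further discussion of the role of regularity}\label{s.further}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Liv\v{s}ic theorem for matrix cocycles}

For H\"older cocycles, the second condition in the next theorem was established by Kalinin \cite[Theorem~1.1]{Kalinin}. We assume that $\ell(t)/\log t\to\infty$. Some lower bound of this kind is needed, since the statement fails already in dimension one for concave moduli that are not Dini \cite{JZ}.

\begin{theorem}\label{t.Livsic}
Let $f$ be hyperbolic, and let $\omega$ be a tame modulus with $\ell(t)/\log t\to\infty$. The following are equivalent:
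\begin{enumerate}
\item $\omega$ satisfies \eqref{e.O};
\item every $\omega$-continuous cocycle $A$ such that $A(p,P)=\Id$ whenever $f^Pp=p$ has the form $A(x)=C(fx)C(x)^{-1}$ for a continuous map $C\colon X\to\mathrm{GL}(d,\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If \eqref{e.O} fails, the cocycle of Theorem~\ref{t.example} has trivial periodic data and unbounded products. So the second condition fails.

Assume \eqref{e.O}, and let $A$ have trivial periodic data. We use the notation of Section~\ref{s.positive}, with $U=X$, for the cocycle $B=A\oplus(A^{-1})^{\mathsf T}$. Note that $\|B(x,n)^{-1}\|=\|B(x,n)\|$. Take $m$ from Proposition~\ref{p.growth} with $\eps=\frac12$, so large that $m\ge m_B$, $2m\ge N_X$, and $\sum_{i\ge m}e^{1-u(i)/2}\le\frac14$.

Suppose that $a_L>\frac12u(m)+1$ for some $L$, and take the least such $L$. Lemma~\ref{l.record} applies with $s=0$ and gives a closing $z$ with $\|B(z,L)\|\ge\frac12e^{a_L}$. But $B(z,L)=B(f^Lz,P-L)^{-1}$ and $P-L\le4m$. Hence $a_L\le\frac12u(m)+\log2$, a contradiction. So all products $A(x,n)$, $n\in\Z$, are uniformly bounded.

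The rest is the classical argument. If $d(x,f^Px)\le\delta$ and $\delta$ is small, the Anosov closing lemma gives $p=f^Pp$ with $d(f^jp,f^jx)\le C'\delta e^{-\lambda'\min\{j,P-j\}}$ for $0\le j\le P$, where $C',\lambda'>0$ depend only on $f$. Telescoping as in \eqref{e.telescope}, we get
\[
\|A(x,P)-\Id\|\le\mathrm{const}\cdot\sum_{j\ge0}\omega(C'\delta e^{-\lambda'j}) \, .
\]
The series converges because $\ell(t)/\log t\to\infty$, and it tends to $0$ with $\delta$ by dominated convergence. Choose $x_0$ with dense orbit and put $C(f^nx_0)\coloneqq A(x_0,n)$. This map is bounded, has bounded inverse, and is uniformly continuous by the last estimate. Its continuous extension to $X$ solves the equation.
\end{proof}

\subsection{A single irregular orbit}

After \cite[Theorem~5.5]{BPS}, it is asked whether a cocycle over a hyperbolic base can have irregular points while all its regular points have the same nonzero exponents. This can happen, and the irregular set can be a single orbit. Like the example of Velozo Ruiz \cite{Velozo}, the one below has a quarter turn on a homoclinic orbit. The new feature is that the loss of growth on nearby orbits is compensated exactly.

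\begin{example}
Let $f$ be the shift on $\{0,1\}^\Z$, and let $q$ be the sequence whose only $1$ is at position $0$. Put
\[
D\coloneqq\begin{pmatrix}e&0\\0&e^{-1}\end{pmatrix},\qquad
S(t)\coloneqq\begin{pmatrix}t&-1\\1&0\end{pmatrix}.
\]
Let $A_*(x)=D$ if $x_0=0$, and $A_*(x)=S(0)$ if $x_0=1$.

Suppose that $x_n=1$ and that the nearest other $1$ in $x$ is at a finite distance $m$. Call $[n-k,n+k]$, with $k=\lfloor\sqrt m/2\rfloor$, a \emph{window} of radius $k$. Since $k<m/2$, the windows of $x$ are disjoint. We define $A$ along the orbit of $x$ by modifying $A_*$ on the windows.

On a window of radius $0$ we place $D$. On a window of radius $k\ge1$ we first place $S(e^{1-2\sqrt k})$ at the center and $D^{1+1/\sqrt k}$ at the other times. The product of these matrices is $S(a)$, where $a=e^{2k+1}$. We then multiply the first matrix on the right by $\left(\begin{smallmatrix}1&1/a\\0&1\end{smallmatrix}\right)$ and the last one on the left by $\left(\begin{smallmatrix}1&0\\-1/a&1\end{smallmatrix}\right)$. The product over the window becomes exactly $D^{2k+1}$.

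For each $k$, the modification coming from windows of radius $k$ is a locally constant function of $x$. These modifications have disjoint supports, and their sizes tend to $0$ as $k\to\infty$. Hence $A$ is continuous.

If $x$ is not on the orbit of $q$, then every $1$ in $x$ is the center of a window, and a window containing the time $n$ has radius $O(\sqrt{|n|})$. So
\[
A(x,n)=C(f^nx)D^nC(x)^{-1}\quad\text{with}\quad\log\|C(f^nx)^{\pm1}\|=O(\sqrt{|n|}) \, ,
\]
where $C(x)=A(f^{n_0}x,-n_0)D^{n_0}$ if the time $0$ lies in a window starting at $n_0$, and $C(x)=\Id$ otherwise. Thus $x$ is LP-regular with exponents $\pm1$.

At $q$, the first basis vector is contracted exponentially in both time directions, which cannot happen at an LP-regular point. So $\mathcal R$ is exactly the complement of the orbit of $q$.
\end{example}

\end{document}
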